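\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\e{\varepsilon}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\sm{\setminus}
\def\bi{\mathbf{i}}
\def\bu{\mathbf{u}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}

\begin{document}

\title{Loose Hamilton cycles in random hypergraphs:\\ packings and the $d$-out model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that w.h.p., for every $m$, the $m$th hypergraph $H_m$ of the random $r$-uniform hypergraph process has at least $\min\{\delta(H_m),(1-\e)(r-1)m/n\}$ edge-disjoint loose Hamilton cycles. Here $r\ge3$ and $\e>0$ are fixed and $(r-1)\mid n$. Apart from the $\e$, this is best possible. The main step is to prove that the random $d$-out hypergraph has a loose Hamilton cycle w.h.p.\ for a constant $d=d(r)$. We prove the corresponding statements for perfect matchings too, which answers a question of Devlin and Kahn.
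\end{abstract}

\section{Introduction}

In random graphs, small degrees are the only obstacle to Hamiltonicity. W.h.p.\ the random graph process becomes Hamiltonian when its minimum degree $\delta$ reaches two \cite{AKS,Boll}, the graph $G_{n,p}$ has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles \cite{KKO,KSa,KO}, and the random 3-out graph is Hamiltonian \cite{BF}. The first of these facts has recently been extended to loose cycles in hypergraphs. This paper is about the other two.

Fix $r\geq3$. A {\em loose Hamilton cycle} of an $r$-uniform hypergraph on $n$ vertices consists of $n/(r-1)$ edges that are intervals of a cyclic ordering of the vertices, each beginning with the last vertex of the one before. Order $\binom{[n]}r$ uniformly at random and let $H_m$ consist of the first $m$ edges. In the {\em $d$-out} hypergraph $\hat H_{n,d}$, each $v\in[n]$ makes $d$ independent {\em picks}, each a uniformly random edge containing $v$. The vertices of a pick other than $v$ are its {\em heads}.

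The order of magnitude of the threshold for a loose Hamilton cycle comes from \cite{F,DF,DFLS}, see also \cite{FKNP}. Frieze and P\'erez-Gim\'enez \cite{FP} showed that $m\ge(1+\e)n\log n/r$ suffices. Le\'on and Liu \cite{LL} then showed that w.h.p.\ the cycle appears as soon as $\delta(H_m)\ge1$. Their paper gives the proof for $r=3$ and comes with a formalised proof for all $r\ge3$. Both \cite{FP} and \cite{LL} adapt Kahn's work \cite{K1,K2} on perfect matchings. As for edge-disjoint cycles, Ferber, Luh, Montealegre and Nguyen \cite{FLMN} packed almost all edges of the binomial random hypergraph with $p\ge n^{1-r}\log^{2r+2}n$. Ferber and Vu \cite{FV} had done this for perfect matchings, also at a polylogarithmic factor above the threshold. Our main theorem covers the whole process.

\begin{theorem}\label{main}
Fix $r\ge3$ and $\e>0$. If $(r-1)\mid n$ then w.h.p., for all $m$ simultaneously, $H_m$ contains at least
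\[
\min\Big\{\delta(H_m),\ (1-\e)\frac{(r-1)m}{n}\Big\}
\]
edge-disjoint loose Hamilton cycles. If $r\mid n$ then w.h.p., for all $m$, $H_m$ contains at least $\min\{\delta(H_m),(1-\e)rm/n\}$ edge-disjoint perfect matchings.
\end{theorem}

There are never more than $\min\{\delta(H_m),(r-1)m/n\}$ such cycles. So the bound is asymptotically tight for every $m$, and it is exact whenever the first term is the smaller. By standard estimates for $\delta(H_m)$, this is the case for $m\le cn\log n/r$, for any constant
\[
c<c_r=\Big(\frac1r+\frac{r-1}r\log\frac{r-1}r\Big)^{-1}\qquad(c_3\approx15.9).
\]
Beyond $c_r$ there are too few edges for $\delta(H_m)$ cycles. In particular, for each fixed $k$, w.h.p.\ there are $k$ edge-disjoint cycles as soon as the minimum degree is $k$. The case $k=1$ is the hitting time theorem of \cite{LL}.

The proof in \cite{FP} passes through $\hat H_{n,d}$ with $d=\Theta(\log n)$, supplemented by $\Theta(n\log n)$ random edges. We use the same model, but with $d$ bounded.

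\begin{theorem}\label{out}
For every $r\ge3$ there is a constant $d$ such that, with probability $1-O(1/n)$, $\hat H_{n,d}$ has a loose Hamilton cycle if $(r-1)\mid n$ and a perfect matching if $r\mid n$.
\end{theorem}

Devlin and Kahn \cite{DK} predicted the statement about matchings and proved its fractional relaxation. Our proofs use only standard probabilistic inequalities and basic properties of entropy. Ideas taken from earlier work are credited where they appear.

\section{Proof of Theorem \ref{main}}\label{pack}

We treat the {\em cycle case} and the {\em matching case} together. A {\em factor} is a loose Hamilton cycle or a perfect matching, according to the case, and $N$ denotes its number of edges. A {\em forest} is a set of vertex-disjoint loose paths in the cycle case, and a matching in the matching case. The edges of factors and forests are ordered $r$-tuples. Along a path or cycle, the last entry of each tuple is the first entry of the next.

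A forest $P$ {\em saturates} $v$ if $v\in V(P)$ and, in the cycle case, $v$ is not the first or last vertex of a path. In a factor containing $P$, such a vertex lies in no edge outside $P$. Since $r\ge3$, we have the following.
\begin{equation}\label{sat}
\parbox{0.86\textwidth}{If $v$ is unsaturated and an edge $e\ni v$ has no vertex other than $v$ in $V(P)$, then $e$ can be ordered so that $P\cup\{e\}$ is a forest saturating $v$.}
\end{equation}

In Section \ref{dout} we prove the next theorem. Theorem \ref{out} is the case $P_0=\emptyset$.

\begin{theorem}\label{ext}
There is $d=d(r)$ such that with probability $1-O(1/n)$, $\hat H_{n,d}$ has the following property. Let $V\supseteq[n]$ have size divisible by $r-1$ (cycle case) or $r$ (matching case). Let $P_0$ be any forest on $V$ such that
\begin{enumerate}[(a)]
\item $P_0$ saturates $V\sm[n]$ and covers at most $n/\log^2n$ vertices of $[n]$;
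\item each unsaturated vertex has at most three picks with a head in $V(P_0)$.
\end{enumerate}
Then $P_0$ can be extended to a factor on $V$ by edges of $\hat H_{n,d}$.
\end{theorem}

Note that $P_0$ may depend on $\hat H_{n,d}$. To deduce Theorem \ref{main}, we build almost spanning forests greedily, adjust them around a small set of troublesome vertices, and complete each one by Theorem \ref{ext}.

We work in continuous time. Each pair $(v,e)$ with $v\in e\in\binom{[n]}r$ has an independent Poisson clock of rate $1/\binom{n-1}{r-1}$. Let $H(t)$ consist of the edges for which some clock has rung by time $t$. The edges arrive in uniformly random order. Put $t_0=0.9r^{-1}\log n$ and $t_1=C\log n$, where $C\geq1$ is any constant, and let $G=H(t_1)$. This is a binomial random hypergraph with $p=O(n^{1-r}\log n)$. W.h.p.\ $H(t_0)$ has an isolated vertex, no edge receives two rings by time $t_1$, and $|H(t)|\sim nt$ uniformly for $t\in[t_0,t_1]$.

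\subsection{Covering a small set of vertices}

Let $\Gamma$ be the bipartite incidence graph of $G$. We speak of the {\em nodes} and {\em links} of $\Gamma$. The distance between two vertices of $G$ is the least number of hyperedges on a path of $\Gamma$ joining them.

\begin{lemma}\label{typ}
Fix $0<c<1$. The following hold w.h.p.
\begin{enumerate}[(a)]
\item Every subgraph of $\Gamma$ with $y\le n^{1-c/2}$ nodes has at most $1.01y$ links.
\item At most $\log^5n$ vertices lie on a cycle of $\Gamma$ with at most four hyperedges.
\item For all $t\in[t_0,t_1]$, any two vertices of degree at most $\delta(H(t))+3$ in $H(t)$ are at distance at least five in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z=\lfloor1.01y\rfloor+1$. The expected number of subgraphs with $y$ nodes and $z$ links is at most
\[
\sum_{x=0}^y\frac{n^x(n^rp)^{y-x}}{x!\,(y-x)!}\binom{y^2}{z}n^{-z}\le O(\log n)^y\Big(\frac yn\Big)^{z-y}\le\big(O(\log n)\,n^{-c/200}\big)^y,
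\]
and these bounds sum to $o(1)$.

(b) The expected number of such cycles is $O(\log^4n)$.

(c) We may count rings instead of edges. It suffices to bound the failure probability by $n^{-\Omega(1)}$ for $t$ in a unit interval $[\tau,\tau+1]\subseteq[t_0,t_1]$. Let $Z$ be Poisson with mean $r(\tau+1)$, and let $a$ be least such that $\pi=\Pr(Z\le a)\ge n^{-0.95}$. The edges through two given vertices receive $O(\log n/n)$ rings in expectation. So both vertices have degree at most $a$ at time $\tau+1$ with probability at most $(1+O(\log n/n))\pi^2$. By Chebyshev's inequality, $\delta(H(\tau+1))\le a$ with probability $1-O(n^{-0.05})$.

Now $\Pr(Z\le a-1)<n^{-0.95}$ and $\Pr(Z=0)\le n^{-0.9}$. Raising a nonnegative cut-off by one multiplies the lower tail by $O(\log n)$, and lowering the mean by $O(1)$ multiplies it by $O(1)$. Hence a Poisson variable with mean $r\tau-o(1)$ is at most $a+3$ with probability at most $n^{-0.9+o(1)}$. The expected number of paths with at most four hyperedges is $n^{1+o(1)}$. Given such a path, ignore its edges and the edges containing both its ends. The remaining degrees of the ends at time $\tau$ are independent Poisson variables with mean $r\tau-o(1)$. So the expected number of offending paths is at most $n^{-0.8+o(1)}$.
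\end{proof}

Given a set $B$ and a vertex $v\notin B$, call an edge $e\ni v$ of $G$ {\em blocked at $v$} if some $u\in e\sm\{v\}$ is within distance three of $B$ in $G-e$. This includes the case $u\in B$.

\begin{lemma}\label{cover}
Suppose that the conclusions of Lemma \ref{typ} hold. Every set $B_0$ of at most $n^{1-c}$ vertices lies in a set $B$ of at most $4n^{1-c}$ vertices such that
\begin{enumerate}[(a)]
\item at most three edges are blocked at any $v\notin B$;
\item for all $t\in[t_0,t_1]$, $H(t)$ contains $\delta(H(t))$ edge-disjoint forests, each of which saturates $B$ and consists of at most $|B|$ edges, all meeting $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $e$ {\em leads from $v$ to $S$} if some path $v,e,\ldots$ of $\Gamma$ with at most four hyperedges ends in $S\sm\{v\}$.

(a) Start from $B_0$ and the vertices in Lemma \ref{typ}(b), at most $b=\lfloor2n^{1-c}\rfloor$ vertices in all. While there is an outside vertex from which four edges lead to the current set, add it. Suppose that this happens $b$ times. The union of the $4b$ paths involved has at most $33b$ nodes. At least $b$ of these have degree at least four, and at most $b$ have degree one. So links outnumber nodes by at least $b/2$, contradicting Lemma \ref{typ}(a). Let $B$ be the final set. A vertex $v\notin B$ lies on no cycle with at most four hyperedges, so every edge blocked at $v$ leads from $v$ to $B$.

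(b) Every nonempty $S\subseteq B$ has a vertex from which at most two edges lead to $S$. Otherwise we get a subgraph with at most $25|S|$ nodes, all of degree at least two and $|S|$ of them of degree at least three, again contradicting Lemma \ref{typ}(a). Call a vertex {\em tight} if its degree in $H(t)$ is at most $\delta(H(t))+3$. Order $B$ so that the tight vertices come first, and so that from any other vertex at most two edges lead to the earlier non-tight vertices.

An edge of $H(t)$ at $v\in B$ is {\em free} if none of its other vertices lies in an edge that contains an earlier vertex of $B$. An edge that is not free begins a path with at most two hyperedges from $v$ to an earlier vertex. By Lemma \ref{typ}(c), all edges at a tight vertex are free. A non-tight $v$ is within distance two of at most one tight vertex. At most two edges begin such paths to that vertex, as three would give a subgraph with at most 13 nodes and more links than nodes. So at most four edges at $v$ are not free.

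Thus every vertex of $B$ has at least $\delta(H(t))$ free edges, and no edge is free at two vertices. To build the $j$th forest, go through $B$ in order and saturate each unsaturated vertex with its $j$th free edge, using \eqref{sat}.
\end{proof}

\subsection{Building the factors}

\begin{lemma}\label{fixedt}
Fix $0<\e<1$, let $t\in[t_0,t_1]$ and put $k=\lfloor(1-\e)tn/N\rfloor$. W.h.p., for all $t'\in[t,t_1]$, $H(t')$ contains $\min\{k,\delta(H(t'))\}$ edge-disjoint factors.
\end{lemma}

\begin{proof}
We begin with a form of the online sprinkling of \cite{FV,FLMN}. Give each clock a pointer, initially at time $\e t/4$. To {\em draw from $(v,U)$}, where $v\notin U$, advance at unit speed the pointers of all pairs $(v,e)$ with $e\sm\{v\}\subseteq U$ until one of them meets a ring, and return that edge. Given the past, the edge is uniform among those eligible, and the duration is exponential with mean $\binom{n-1}{r-1}/\binom{|U|}{r-1}$.

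Let $d$ be as in Theorem \ref{ext} and let $\eta=\e/(8rd)$. For $j=1,\ldots,k$, stage $j$ first builds a forest $Q_j$. In the cycle case we grow a path from a random vertex: we draw from its last vertex and the set of uncovered vertices, and order the new vertices at random. In the matching case we repeatedly draw from a random uncovered vertex and the set of the other uncovered vertices. We stop as soon as the uncovered set $L_j$ has size at most $\eta n$. Then we draw $d$ times from $(v,L_j\sm\{v\})$ for each $v\in L_j$. This gives a $d$-out hypergraph $\hat H_j$ on $L_j$. As $k=O(\log n)$, w.h.p.\ all the $\hat H_j$ have the property in Theorem \ref{ext}.

Call a drawn edge {\em late} if its ring comes after time $t$. The advances of a given pointer in the $k$ stages are i.i.d. By symmetry, their mean is $1/n$ times the number of draws in a stage, which is at most $N/n+d\eta\le(1+\e/8)N/n$. So the final position $X$ of the pointer has $\E X\le(1-\e/2)t$. Each advance is dominated by a sum of $d$ independent exponentials with mean $(2/\eta)^{r-1}$. Hence, for small constants $\theta,c>0$ and all $x\geq0$,
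\[
\Pr(X>t+x)\le\exp\{-\theta(\e t/2+x)+O(\theta^2t)\}\le n^{-2c}e^{-\theta x}.
\]
A moving pointer meets rings at rate $1/\binom{n-1}{r-1}$, so the expected number of late edges is $n\E(X-t)^+=O(n^{1-2c})$.

Call $e$ {\em spare for $(v,j)$} if $e\sm\{v\}\subseteq L_j$ and $(v,e)$ rings before time $\e t/4$. These rings are independent of the draws, so the number of spare edges for $(v,j)$ is binomial with mean $\Omega(\log n)$. Decreasing $c$ if necessary, it is less than ten with probability at most $n^{-2c}$. Let $B_0$ consist of the vertices of the late edges, the vertices with fewer than ten spare edges for some $j$, and (in the cycle case) the ends of the paths $Q_j$. W.h.p.\ $|B_0|\le n^{1-c}$.

The rest of the argument is deterministic. Take $B$ from Lemma \ref{cover}, together with forests $P_j\subseteq H(t')$ for $j\le\min\{k,\delta(H(t'))\}$. Delete from $Q_j$ the edges meeting $V(P_j)$ and add $P_j$. The result is a forest $P_j'$ that saturates $B$. Let $S_j$ be the set of vertices outside $L_j$ that it does not saturate. A vertex $v\in S_j$ is not in $B$ and so was saturated by $Q_j$. It therefore lies in a deleted edge of $Q_j$, which is not late. Either that edge is blocked at $v$, or $v$ lies in an edge of $P_j$, which is then blocked at $v$. It follows that $|S_j|=O(|B|)$, and that each vertex belongs to at most six of the sets $S_j$.

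For each $j$ and each $v\in S_j$ we can thus choose a spare edge for $(v,j)$ that is not blocked at $v$, with no edge chosen twice. Fix $j$. Every vertex of $P_j$ or of a chosen spare edge is joined to $B$ by at most three edges of $G$: that spare edge, an edge of $Q_j$ and an edge of $P_j$. An unblocked edge misses $B$ and so is not in $P_j$, and distinct rings before $t_1$ give distinct edges. So the edge chosen for $v\in S_j$, being unblocked, has no vertex other than $v$ in $P_j$ or in another edge chosen for $j$. By \eqref{sat} we can add these edges to $P_j'$. We obtain a forest $P_j''$ that saturates $B\cup([n]\sm L_j)$ and covers $O(|B|)$ vertices of $L_j$.

Suppose that $P_j''$ does not saturate $v$. Then $v\in L_j\sm B$, so its picks in $\hat H_j$ are distinct edges of $G$. By the same reasoning, any of them with a head in $V(P_j'')$ is blocked at $v$, so there are at most three of these. Theorem \ref{ext} now extends $P_j''$ to a factor on $[n]$ by edges of $\hat H_j$.

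The edges of this factor that meet $B$ are those of $P_j$. Its other edges come from rings before time $t$, and different factors use different rings. So the factors are edge-disjoint and lie in $H(t')$.
\end{proof}

Apply Lemma \ref{fixedt} to the boundedly many times $t=(1+\e)^it_0\le t_1$, and recall that $\delta(H(t_0))=0$. We find that w.h.p.\ $H_m$ has at least $\min\{\delta(H_m),(1-3\e)m/N\}$ edge-disjoint factors for all $m\le\frac12Cn\log n$. Here $C$ is arbitrary.

For larger $m$, take $m_0=\lceil C_0n\log n\rceil$, with $C_0$ so large that w.h.p.\ $\delta(H_{m_0})\ge(1-\e)rm_0/n\ge(1-\e)m_0/N$. Cut the process into blocks of $m_0$ consecutive edges. Call a block bad if it has fewer than $(1-3\e)m_0/N$ edge-disjoint factors. This has probability $o(1)$. The blocks are exchangeable, so the proportion of bad blocks among the first $i$ is a reverse martingale. By Doob's maximal inequality, w.h.p.\ it is at most $\e$ for all $i$. Then $H_m$ has at least $(1-5\e)m/N$ edge-disjoint factors for all $m\ge m_0/\e$. Rescaling $\e$ gives Theorem \ref{main}.\qed

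\section{Factors in the $d$-out hypergraph}\label{dout}

We now prove Theorem \ref{ext}. We maintain a very large family of factors that share a small set of {\em fake} edges, and we remove these one at a time. The size of the family will ensure that a positive proportion of all possible switchings of a fake edge preserve much of the family. Unexamined picks at the vertices of the fake edge are then very likely to supply such a switching. If they do not, we cover these vertices by force. This creates new fake edges, but it happens rarely.

The idea of keeping count of all factors is due to Johansson, Kahn and Vu \cite{JKV}. From Kahn \cite{K1} we take the idea of passing from edges to non-edges by deleting some edges and regarding them as a fresh sample.

\paragraph{Some notation:} Letters from Section \ref{pack} are now reused. Put $q=r-1$, $c=e^{-200r^3}$ and $L=q/c$. Choose $\beta>0$, and then an integer $s\ge1000r^3$, so that
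\begin{equation}\label{const}
\big(\sqrt\beta/c\big)^{1/(5qL)}\le\frac1{100}\qquad\text{and}\qquad e^{-\beta s}\le\frac1{100r^2}.
\end{equation}
Let $D$ be an integer that is large in terms of $r$ and $s$. Put
\[
\alpha=D^{-1/(2r)},\quad\Delta=D^3,\quad K=\Delta^{2r+4},\quad m=Dn,\quad T=2\lceil\alpha n\rceil,\quad\tau=\lfloor m/(4qL)\rfloor,
\]
and $d=\Delta+(r+1)s$. Note that $\alpha\log K\to0$ and $D\alpha^{r+1}\to\infty$ as $D\to\infty$. Let $\Omega=[n]^r$. A tuple is {\em proper} if its entries are distinct.

We first cut down the number of pairs $(V,P_0)$. In the cycle case, replace each path of $P_0$ by a path with the same ends, the same vertices in $[n]$, and fewer than $r$ other vertices. In the matching case, replace $P_0$ by a matching that covers $V(P_0)\cap[n]$ and fewer than $r$ other vertices. Shrink $V$ accordingly. This does not change the sets of edges that complete $P_0$ to a factor. After relabelling $V\sm[n]$, there remain $e^{o(n)}$ pairs $(V,P_0)$. Each has $|V|=n+o(n)$ and $|V(P_0)|=o(n)$. The size $N$ of a factor on $V$ satisfies $n/r\le N\le n$.

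In the cycle case we will use the following fact.
\begin{equation}\label{complete}
\text{A forest with $a$ tuples and $b\ge1$ paths extends to a factor if $a+b\le N$.}
\end{equation}
Here the new tuples are arbitrary. Indeed, $q(N-a)-b$ vertices are uncovered, which is exactly the number needed for $b$ connecting paths with $N-a$ tuples in all.

\subsection{Three sources of edges}

Split the picks of each vertex into groups of sizes $\Delta$, $rs$ and $s$. A pick of $v$ can be turned into a uniform member of $\Omega$ with $i$th entry $v$: we order it at random with $v$ in place $i$, and with the appropriate probability we substitute a random improper tuple with $i$th entry $v$. In this way the three groups give three independent families.

\paragraph{Main tuples.} These are independent uniform $e_1,\ldots,e_m\in\Omega$. To generate $e_i$, choose its first entry at random and use the next pick in the first group of that vertex, inventing a pick if none is left. Let $I_0$ be the set of $i$ such that $e_i$ is proper and each of its entries occurs in fewer than $\Delta$ of $e_1,\ldots,e_{i-1}$. The tuples $e_i$, $i\in I_0$, are edges of $\hat H_{n,d}$, and no vertex is in more than $\Delta$ of them. We write $e_S=\{e_i:i\in S\}$.

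Given the earlier tuples, $\Pr(i\notin I_0)\le r^2/n+r^2D/\Delta\le1/(2D)$. So $|I_0|\ge m-n$ with probability $1-e^{-\Omega(n)}$. Suppose that $Y,U\subseteq[n]$ have $|Y|\ge\alpha^2n/4$ and $|U|\ge\alpha n$. The number of $i\in[m]$ with $e_i\in Y\times U^q$ is binomial with mean $D|Y|(|U|/n)^q\ge100n$. It is less than $3/4$ of its mean with probability at most $e^{-3n}$. So with probability $1-e^{-\Omega(n)}$, for all such $Y,U$,
\begin{equation}\label{dist}
|\{i\in I_0:e_i\in Y\times U^q\}|\ge\tfrac12D|Y|(|U|/n)^q.
\end{equation}

\paragraph{Trial tuples.} For $v\in[n]$, $i\in[r]$ and $j\in[s]$, the tuple $b(v,i,j)$ is a uniform member of $\Omega$ with $i$th entry $v$. If it is proper then it is an edge of $\hat H_{n,d}$.

\paragraph{Emergency edges.} These are the last $s$ picks of each vertex $v$. Draw an arc from $v$ to each of their $h=qs$ heads, counted with multiplicity. Let $\bar S$ denote a set $S$ together with its out-neighbours. Put $\zeta=1/(16r)$ and choose $\gamma>0$ with $e2^h\gamma^\zeta\le1/2$. Then
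\begin{equation}\label{sparse}
\text{every set of $y\le\gamma n$ vertices spans at most $(1+\zeta)y$ arcs,}
\end{equation}
except with probability at most
\[
\sum_{1\le y\le\gamma n}\binom ny2^{hy}\Big(\frac yn\Big)^{y+\lfloor\zeta y\rfloor+1}\le\sum_{y\ge1}\frac y{\gamma n}(e2^h\gamma^\zeta)^y=O(1/n).
\]

From now on, fix emergency edges satisfying \eqref{sparse}. Also fix one of the $e^{o(n)}$ pairs $(V,P_0)$, such that each unsaturated vertex has at most three {\em emergency} edges with a head in $V(P_0)$. It suffices to prove that
\begin{equation}\label{goal}
\Pr(\text{\eqref{dist} holds and $P_0$ cannot be extended})=e^{-\Omega(n)}.
\end{equation}

\subsection{The initial family}

For $I\subseteq[m]$ and a set $F$ of tuples, let $\Phi(I,F)$ be the number of sets $S\subseteq I$ of size $N-|F|$ for which $F\cup e_S$ is a factor on $V$. The members of $F$ need not be edges of $\hat H_{n,d}$.

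\begin{lemma}\label{start}
There is a list $\cL$, depending only on $(V,P_0)$, of at most $5^n$ sets $F\supseteq P_0$ of size $T/2$, with the following property. If \eqref{dist} holds then $\Phi(I_0,F_0)\ge D^Ne^{-3rn}$ for some $F_0\in\cL$.
\end{lemma}

\begin{proof}
We greedily build a forest $Q$ with $a=N-T/2$ tuples inside $[n]\sm V(P_0)$. There is a current vertex $v$, initially the least one, and a set $U$ of vertices that have been neither covered nor current. If at least $2^{-r}D(|U|/n)^q$ indices $i\in I_0$ have $e_i\in\{v\}\times U^q$, we choose one and add $e_i$ to $Q$. Otherwise $v$ is {\em stuck}. In the cycle case, if a tuple was added then its last entry becomes current. In all other situations the least vertex of $U$ becomes current.

As long as at most $\alpha n/2$ vertices have been stuck, $|U|\ge\alpha n$. Divide this period into at most $1/\alpha$ phases, in each of which $|U|$ falls by a factor of at most two. Fewer than $\alpha^2n/4$ vertices get stuck in a phase, since otherwise they violate \eqref{dist} with the last set $U$ of the phase. So fewer than $\alpha n/4$ vertices ever get stuck, and every run finishes.

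At the $j$th choice from the end we have $|U|\ge j$. Different runs give different index sets, because no vertex is current twice. As $a!\ge n^ae^{-n}$, the number of index sets is at least
\[
\prod_{j=1}^a2^{-r}D(j/n)^q\ge D^a2^{-rn}e^{-qn}\ge D^Ne^{-2rn}.
\]
It remains to find a list $\cL$ such that every possible $Q$ is completed to a factor by a member of $\cL$. In the matching case we take one completion containing $P_0$ for each possible $V(Q)$.

In the cycle case, $Q\cup P_0$ has $b\le\alpha n/4+o(n)$ paths, so \eqref{complete} applies. There are at most $4^n$ possibilities for its sets of first vertices, last vertices and uncovered vertices. For each possibility, fix $b$ connecting paths that start at the last vertices and use up the uncovered ones, leaving their final entries blank. Fill the blanks with the first vertices in random order. However $Q\cup P_0$ pairs first with last vertices, we get a single cycle with probability $1/b$. Since $b!(1-1/b)^{n^3}<1$, some $n^3$ orders serve all pairings. Adding $P_0$ to these completions gives a list of size at most $4^nn^3\le5^n$.
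\end{proof}

\subsection{Switching}

Let $f=(x_1,\ldots,x_r)\in\Omega$ and $\bu=(u_2,\ldots,u_r)\in\Omega^q$. Form the $r\times r$ array with rows $f,u_2,\ldots,u_r$. For $1<i<r$, exchange the entries $(1,i)$ and $(i,i)$. In the last column, move the entry of row 1 to row $r$, that of row $r$ to row 2, and that of row 2 to row 1. Let $\sigma(f,\bu)$ be the list of the new rows. It has two properties.
\begin{enumerate}[(S1)]
\item The map $\bu\mapsto\sigma(f,\bu)$ is a bijection onto the arrays over $[n]$ with diagonal $x_1,\ldots,x_r$.
\item Suppose that $f,u_2,\ldots,u_r$ are distinct tuples of a factor and, in the cycle case, that $f,u_2,u_r$ occur in this cyclic order. We then call $\bu$ {\em aligned}. Replacing these $r$ tuples by $\sigma(f,\bu)$ gives another factor.
\end{enumerate}
For (S2) in the cycle case, let $W_1,W_2,W_3$ be the possibly trivial stretches of the cycle that follow $f,u_2,u_r$. The new rows join them in the order $W_2,W_1,W_3$, and otherwise only permute vertices of degree one.

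For $f\in F$, let $F^{\bu}=(F\sm\{f\})\cup\sigma(f,\bu)$. Call $\bu$ {\em good for $(I,F,f)$} if
\[
\Phi(I,F^{\bu})\ge\Phi(I,F)/K.
\]
The set of good $\bu$ is determined by $F$, $f$ and $(e_i)_{i\in I}$. For a sequence $\bi\in I^q$ of distinct indices, let $e_{\bi}\in\Omega^q$ be the corresponding sequence of tuples. Call $\bi$ {\em suitable} if
\[
\Phi(I\sm\bi,F)\ge(1-qL/D)\Phi(I,F)\quad\text{and}\quad e_{\bi}\text{ is good for }(I\sm\bi,F,f).
\]

\begin{lemma}\label{entropy}
If $f\in F\cap\Omega$, $|F|\le N/2$ and $\Phi(I,F)\ge D^Ne^{-4rn}$, then at least $cm^q$ sequences are suitable.
\end{lemma}

\begin{proof}
Let $a=N-|F|\ge n/(2r)$. Choose $S$ uniformly from the sets counted by $\Phi=\Phi(I,F)$, order it at random, and let $\xi$ consist of the first $q$ terms. Since $m^a/a!\le D^ae^n\le e^{5rn}\Phi$, the ordered set has entropy at least $a\log m-5rn$. It contains $\lfloor a/q\rfloor\ge n/(4r^2)$ disjoint blocks distributed as $\xi$. By subadditivity, $\xi$ has entropy at least $q\log m-20r^3$.

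On the other hand, if $\cT\subseteq[m]^q$ has size at most $cm^q$, then this entropy is at most $\log2+q\log m-\Pr(\xi\in\cT)\log(1/c)$. Therefore
\begin{equation}\label{spread}
|\cT|\le cm^q\quad\text{implies}\quad\Pr(\xi\in\cT)\le1/8.
\end{equation}

Call $i$ {\em heavy} if $\Pr(i\in S)>L/D$. There are at most $aD/L\le m/L$ heavy indices. So by \eqref{spread}, $\xi$ contains one with probability at most $1/8$. Call $\bi$ {\em popular} if, with probability at least $1/K$, $S$ contains $\bi$ and $e_{\bi}$ is aligned in $F\cup e_S$. Now $e_\xi$ is aligned with probability at least $1/2$. The probability that $e_\xi$ is aligned and $\xi$ is not popular is at most
\[
\frac{m^q}{Ka(a-1)\cdots(a-q+1)}\le\frac{(4rD)^q}K\le\frac18.
\]
So with probability at least $1/4$, $\xi$ is popular and has no heavy index. By \eqref{spread} there are more than $cm^q$ such sequences $\bi$. Each of them is suitable. The first condition holds because $\bi$ has no heavy index. The second holds because (S2) gives $\Phi(I\sm\bi,F^{e_{\bi}})\ge\Phi/K\ge\Phi(I\sm\bi,F)/K$.
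\end{proof}

\subsection{Inserting an edge}

A {\em state} is a triple $(I,F,P)$ with $I\subseteq I_0$, $P_0\subseteq P\subseteq F$ and $\Phi(I,F)>0$, where $P\sm P_0$ consists of edges of $\hat H_{n,d}$. The tuples of $F\sm P$ are {\em fake}.

Let $J\subseteq I_0$, let $g$ be a tuple and let $w\in[n]$. A {\em patch for $(J,F,g,w)$} is a triple $(X_0,Z,Y)$ such that
\begin{itemize}
\item $X_0\subseteq F$, $Z\subseteq J$ and $|X_0|+|Z|\le2r+3$;
\item every connected component of $X=X_0\cup e_Z$ contains $w$ or a vertex of $g$;
\item $Y$ is a set of at most $2r+2$ tuples on $V(X)$.
\end{itemize}
We can grow $X$ from $g$ and $w$ one tuple at a time, and all degrees are at most $\Delta+2$. So the number of patches is $O_r(\Delta^{2r+3})\le K/(4r)$. Applying a patch replaces $(I,F,P)$ by
\[
(I',F',P')=\big(I\sm Z,\ (F\sm X_0)\cup\{g\}\cup Y,\ P\cup\{g\}\big).
\]
This adds at most $2r+2\le3r$ fake tuples and increases $|F|$ by at most $3r$. The patch is {\em valid} if $X_0\cap P=\emptyset$ and $\Phi(I',F')\ge\Phi(I,F)/K$.

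\begin{lemma}\label{insert}
Let $(I,F,P)$ be a state with $|P|\le N/6$. Suppose that $g$ meets $V(P)$ in at most one vertex and that $P\cup\{g\}$ is a forest. Then for at least $n/(4r)$ vertices $w\in[n]$ there is a valid patch for $(I,F,g,w)$.
\end{lemma}

\begin{proof}
Consider the cycle case. Let $S$ be counted by $\Phi(I,F)$ and let $C=F\cup e_S$. At least $N-3|P|\ge N/2$ vertices $w$ are the first vertex of three consecutive tuples of $C\sm P$, and all of these lie in $[n]$. By averaging, at least $N/4\ge n/(4r)$ vertices $w$ have this property for at least a fraction $N/(4n)\ge1/(4r)$ of the sets $S$.

Fix such a $w$. For each such $S$, let $X$ consist of these three tuples and of the at most $2r$ tuples of $C\sm P$ that meet $g$. The forest $C\sm X$ has at most $|X|-2$ paths, and $g$ meets only those of its tuples that lie in $P$. So $(C\sm X)\cup\{g\}$ is a forest with $N-|X|+1$ tuples and at most $|X|-1$ paths. By \eqref{complete}, a set $Y$ of $|X|-1$ tuples completes it to a factor. These tuples lie on $V(X)$, since $C\sm X$ saturates all other vertices. With $X_0=X\cap F$ and $Z=\{i\in S:e_i\in X\}$ we have a patch. Some patch arises from at least $\Phi(I,F)/K$ sets $S$. It is valid, because the sets $S\sm Z$ are distinct and are counted by $\Phi(I',F')$.

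In the matching case $w$ is arbitrary. Let $X$ consist of the tuples of $C$ that meet $g$, let $Y$ be a perfect matching of the vertices of $X$ not in $g$, and finish in the same way.
\end{proof}

To {\em insert} $g$ is to choose such a $w$ uniformly at random and apply a valid patch.

\subsection{The algorithm}

Assume \eqref{dist} and start from the state $(I_0,F_0,P_0)$ given by Lemma \ref{start}. We keep a set $A$, initially $V(P_0)\cap[n]$, and a set $M$ of {\em marked} vertices, initially empty. At all times $R=A\cup\bar M$, and saturation refers to the current $P$. As long as $F\ne P$, let $f=(x_1,\ldots,x_r)$ be the lexicographically first fake tuple and perform the following {\em round}. The $x_i$ are unsaturated, so $f\in\Omega$.
\begin{description}
\item[Step 1.] While fewer than $\beta|\Omega|^q$ sequences $\bu$ are good for $(I,F,f)$, choose a suitable $\bi$ uniformly at random and replace $I$ by $I\sm\bi$. We call this a {\em deletion}.
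\item[Step 2.] For $j\in[s]$, define $\bu_j$ by $\sigma(f,\bu_j)=(b(x_1,1,j),\ldots,b(x_r,r,j))$. If some $\bu_j$ is good, take the first one, replace $F$ by $F^{\bu_j}$, add $\sigma(f,\bu_j)$ to $P$ and add its vertices to $A$. Otherwise the round {\em fails}, and we mark $x_1,\ldots,x_r$.
\item[Step 3.] While some unmarked, unsaturated vertex has more than $s/2$ emergency edges with a head in $R$, mark the least such vertex.
\item[Step 4.] Saturate the vertices marked in this round, inserting at most one emergency edge for each, as described in Lemma \ref{runs}.
\end{description}
The tuples added in Step 2 lie in a factor, so they are proper and are edges of $\hat H_{n,d}$. The algorithm gives up when it makes its $\tau$th deletion, or if $F\ne P$ after $T$ rounds. If it reaches $F=P$, then $\Phi(I,P)>0$ provides the required extension of $P_0$.

\begin{lemma}\label{runs}
Every step can be carried out, and the edges inserted in Step 4 can be chosen by a rule that looks only at the emergency edges and the history of $P,A,M$. At all times, if $\varphi$ rounds have failed then
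\begin{equation}\label{marked}
|M|\le2r\varphi+16r^2T/s\le3rT.
\end{equation}
\end{lemma}

\begin{proof}
We always have $|A|\le o(n)+r^2T\le2r^2T$. Let $M_1$ and $M_2$ be the sets of vertices marked in Steps 2 and 3, so that $|M_1|\le r\varphi$. Mark vertices one at a time. If \eqref{marked} holds before a marking, then afterwards $|R|\le2r^2T+(h+1)(3rT+1)\le\gamma n$, as $D$ is large. The set $R$ spans at least $h|M|$ arcs, and each vertex of $M_2$ added at most $h+1-s/2$ vertices to it. So \eqref{sparse} gives
\begin{align*}
h|M|&\le(1+\zeta)\big(|A|+(h+1)|M_1|+(h+1-s/2)|M_2|\big)\\
&\le2|A|+(h+s/4)|M_1|+(h-s/4)|M_2|.
\end{align*}
Thus $|M_2|\le|M_1|+8|A|/s$, and \eqref{marked} persists.

Now consider Step 4. Let $R_0$ be the value of $R$ at the start of the round. At that time $V(P)\cap[n]\subseteq R_0$, and every unsaturated vertex had at least $s/2$ emergency edges with no head in $R_0$. This follows from Step 3 of the previous round or, in the first round, from the assumption on $P_0$.

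Let $S$ be a nonempty set of newly marked vertices. An arc from a vertex of $S$ is {\em private} if its head is outside $S$ and receives no other arc from $S$. By \eqref{sparse}, $|\bar S|\ge(1-\zeta)h|S|$. So the number of private arcs is at least $2(|\bar S|-|S|)-h|S|\ge(h-s/8-2)|S|$. Hence some $v\in S$ has at most $s/8+2$ arcs that are not private. The set $A$ has gained at most $r^2$ vertices in this round, and $s/2>s/8+2+r^2$. So $v$ has an emergency edge $g_v$ whose arcs are all private and whose heads avoid $R_0\cup A$.

Start with $S$ equal to the set of all newly marked vertices. Put the least such $v$ last, take its first such edge, and repeat with $S\sm\{v\}$. Then go through the vertices in the resulting order. When we reach $v$, no head of $g_v$ is in $V(P)$. If $v$ is still unsaturated, we order $g_v$ as in \eqref{sat} and insert it.

Finally we check the hypotheses of Lemmas \ref{entropy} and \ref{insert}. There are at most $T$ switchings, $3rT$ insertions and $\tau$ deletions. So, as $D$ is large, at all times $|F|\le T/2+rT+9r^2T\le N/6$ and
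\[
\Phi(I,F)\ge D^Ne^{-3rn}K^{-(3r+1)T}(1-qL/D)^\tau\ge D^Ne^{-3rn-n/2-n/2}\ge D^Ne^{-4rn}.\qedhere
\]
\end{proof}

\begin{lemma}\label{rounds}
The probability that the algorithm completes $T$ rounds is $e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
After a round, each $x_i$ is either saturated or the $i$th entry of a tuple of $P$. Since $F$ always lies in a factor, $x_i$ is never again the $i$th entry of a fake tuple. So no trial tuple is examined twice. By (S1), given the past, $\bu_1,\ldots,\bu_s$ are independent and uniform in $\Omega^q$. After Step 1, the round therefore fails with conditional probability at most $e^{-\beta s}\le1/(100r^2)$.

By the Chernoff bound, $\varphi\le T/(40r^2)$ except with probability $e^{-\Omega(n)}$. In that case, by \eqref{marked}, the number of fake tuples after $T$ rounds would be at most
\[
\frac T2-(T-\varphi)+3r|M|\le-\frac T2+(6r^2+1)\varphi+\frac{48r^3T}s<0,
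\]
which is impossible.
\end{proof}

\subsection{There are few deletions}

If one deletion is followed by another, then the tuples just deleted form a good sequence although good sequences are rare. Moreover, the set of good sequences is defined without reference to these tuples. We show that such a coincidence cannot happen often.

\begin{lemma}\label{deletions}
The probability that the algorithm makes $\tau$ deletions is $e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Condition on the trial tuples. The $e_i$ remain independent and uniform. (We do not condition on \eqref{dist}. If it fails, the algorithm is simply not run.) Consider a run with $\tau$ deletions, and let $J$ be the union of the sets $Z$ in the patches that it applies. Its {\em transcript} records
\begin{enumerate}[(i)]
\item the sets $I_0,J\subseteq[m]$ and the member $F_0$ of $\cL$;
\item the order in which deletions and executions of Step 2 occur, and the outcome of each Step 2 (an index $j\in[s]$, or failure);
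\item for each deletion, the sequence $\bi$;
\item for each insertion, the vertex $w$ and the position of the patch in the lexicographic list of all patches for $(J,F,g,w)$.
\end{enumerate}
Since $T\le\tau/2$ and $\tau\le m/4$, the number of transcripts with $a$ insertions is at most
\begin{equation}\label{count}
4^m5^n\cdot2^{\tau+T+1}(s+1)^T\cdot m^{q\tau}\cdot(nK)^a\le40^m(s+1)^Tm^{q\tau}(nK)^a.
\end{equation}

Fix a transcript that can occur. Its deleted sequences $\bi_1,\ldots,\bi_\tau$ are disjoint from each other and from $J$. Condition on $(e_i)_{i\in J}$. We can now replay the transcript, and compute the successive values of $I,F,P,A,M$, without looking at any other $e_i$. If the replay breaks down, then the transcript has conditional probability zero. Otherwise let $(I_j,F_j,f_j)$ be the value of $(I,F,f)$ just after the $j$th deletion. Let $\mathfrak E_j$ be the event that
\[
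\text{fewer than $\beta|\Omega|^q$ sequences are good for $(I_j,F_j,f_j)$, and $e_{\bi_j}$ is one of them.}
\]
If the transcript occurs, then $\mathfrak E_j$ holds whenever the $j$th deletion is not the last of its round. The transcript specifies at least $\tau-T\ge\tau/2$ such indices $j$.

Condition further on $(e_i)_{i\in I_j}$. This determines the sequences that are good for $(I_j,F_j,f_j)$. It also determines every $\mathfrak E_l$ with $l>j$, because $I_l\cup\bi_l\subseteq I_j$. But $e_{\bi_j}$ is still uniform in $\Omega^q$, so $\mathfrak E_j$ has conditional probability at most $\beta$. Hence the required events all hold with probability at most $\beta^{\tau/2}$.

Given all the $e_i$, Lemmas \ref{entropy} and \ref{insert} show that the algorithm makes the random choices recorded in (iii) and (iv) with probability at most $(cm^q)^{-\tau}(4r/n)^a$. We multiply these two bounds by \eqref{count} and sum over $a\le3rT$. The probability in the lemma is then at most
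\[
40^m\Big(\frac{\sqrt\beta}c\Big)^\tau(s+1)^T\sum_{a\le3rT}(4rK)^a\le40^m\cdot100^{-m}\cdot2^m=0.8^m.
\]
Here we used \eqref{const}, $\tau\ge m/(5qL)$ and the fact that $D$ is large.
\end{proof}

Lemmas \ref{rounds} and \ref{deletions} give \eqref{goal}. This proves Theorem \ref{ext}.\qed

\section{Final remarks}

We do not know whether the second term in Theorem \ref{main} can be replaced by $\lfloor(r-1)m/n\rfloor$. Our proof discards a small constant fraction of the edges, so this would need a different argument.

It would also be interesting to find the least $d$ for which Theorem \ref{out} holds. Devlin and Kahn \cite{DK} observe that for perfect matchings it is at least exponential in $r$. The value given by our proof is far larger.

\end{document}
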